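\documentclass[english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand\proc{\medbreak\noindent\textit}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp strong renewal theorems]{Sharp strong renewal theorems for $\alpha$-Farey and $\alpha$-L\"uroth systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lebesgue measures of the $\alpha$-sum-level sets for an arbitrary partition $\alpha$ of the unit interval. We determine exactly when these measures obey the strong renewal law, and exactly when they form a regularly varying sequence. This rests on two new renewal theorems. The first extends the criterion of Caravenna and Doney to tails which are not regularly varying. The second gives a necessary and sufficient condition for slowly varying tails, a case left open by Alexander and Berger. Examples illustrate the role of each condition.
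\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\alpha=\{A_n:n\in\N\}$ be a partition of $(0,1]$ into left open, right closed intervals, numbered from right to left and accumulating only at $0$. With $\lambda$ denoting Lebesgue measure, put $a_n:=\lambda(A_n)>0$ and $t_n:=\sum_{k\ge n}a_k$. The \emph{$\alpha$-Farey map} fixes $0$ and is otherwise defined by
\[
F_\alpha(x):=\begin{cases}(1-x)/a_1,&x\in A_1,\\ a_{n-1}(x-t_{n+1})/a_n+t_n,&x\in A_n,\ n\ge2.\end{cases}
\]
Its jump transformation is the \emph{$\alpha$-L\"uroth map}, $L_\alpha(x):=(t_n-x)/a_n$ for $x\in A_n$. The digits $\ell_i$ of $x$ are given by $L_\alpha^{i-1}(x)\in A_{\ell_i}$. The \emph{$\alpha$-sum-level set} $\mathcal L^{(\alpha)}_n$ consists of those $x$ for which $\ell_1+\dots+\ell_k=n$ for some $k$. Up to a countable set it equals $F_\alpha^{-(n-1)}(A_1)$. We write
\[
w_0:=1,\qquad w_n:=\lambda\bigl(\mathcal L^{(\alpha)}_n\bigr),\qquad W_n:=\sum_{k=0}^nw_k,\qquad m_n:=\sum_{k=1}^nt_k .
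\]
The partition is of \emph{finite type} if $(m_n)$ is bounded. It is \emph{expansive of exponent $\theta$} if $(t_n)$ is regularly varying with index $-\theta$.

Kesseb\"ohmer, Munday and Stratmann \cite[Theorem 1]{KMS} obtained the \emph{strong renewal law}
\begin{equation}\label{SRL}
w_n\sim \frac{k_\theta}{m_n},\qquad k_\theta:=\frac1{\Gamma(2-\theta)\Gamma(\theta)},
\end{equation}
for $\alpha$ expansive of exponent $\theta\in(1/2,1]$ and, with constant $k_1=1$, for $\alpha$ of finite type. They deduced it from the renewal theorems in \cite{EFP,GL,E70}. Further renewal theorems give more. By Uchiyama \cite{U}, the law holds with constant $1$ whenever $(m_n)$ is slowly varying. By Caravenna and Doney \cite{CD}, for $\alpha$ expansive of exponent $\theta\in(0,1/2]$ it holds if and only if
\begin{equation}\tag{C}
\lim_{\delta\to0}\limsup_{n\to\infty}c_\delta(n)=0,\quad\text{where }\ c_\delta(n):=m_n\sum_{1\le j\le\delta n}a_{n-j}\frac{j}{m_j^2}.
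\end{equation}
Kevei and Terhesiu \cite{KT} went beyond regular variation by treating semistable tails of exponent greater than $1/2$, and left the smaller exponents open. For exponent $0$, Nagaev \cite{N} proved that $w_n\sim a_n/t_n^2$ if $(a_n)$ is regularly varying with index $-1$. Alexander and Berger \cite[Section 1.1]{AB} reproved this and recorded the problem of finding a necessary and sufficient condition in this case.

Our aim is to remove the a priori assumptions on $\alpha$ and to cover the exponent $0$. We call a positive sequence $(b_n)$ \emph{steady} if $b_k/b_n\to1$ whenever $n\to\infty$ and $k/n\to1$. This property is also known as intermediate regular variation, and every regularly varying sequence has it.

Let $\alpha$ be expansive of exponent $0$. A sequence of positive integers $J=J_n$ is called \emph{admissible} if $J=o(n)$ and $t_J=O(t_n)$. For a steady sequence $(\bar a_n)$, we consider the flatness condition
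\begin{equation}\tag{F}
\frac1J\sum_{j=0}^{J-1}a_{n-j}\sim\bar a_n\quad\text{for every admissible }J,
\end{equation}
and the negligibility condition
\begin{equation}\tag{N}
\lim_{\delta\to0}\limsup_{n\to\infty}d_\delta(n)=0,\quad\text{where }\ d_\delta(n):=\frac{t_n^2}{\bar a_n}\sum_{j\ge1:\ t_j\ge t_n/\delta}a_{n-j}\frac{\bar a_j}{t_j^3}.
\end{equation}
Admissible sequences exist, so (F) determines $(\bar a_n)$ up to asymptotic equivalence. The two conditions therefore concern $\alpha$ alone.

\begin{thm}[Strong renewal laws for arbitrary partitions]\label{T1}
Let $\alpha$ be any partition.
\begin{enumerate}
\item The sequence $(m_nw_n)$ has a positive finite limit if and only if $(m_n)$ is regularly varying with index $1-\theta$, for some $\theta\in(0,1]$, and {\rm(C)} holds. The limit is then $k_\theta$. For $\theta>1/2$, condition {\rm(C)} is automatic.
\item The sequence $(w_n)$ is regularly varying if and only if either the conditions in {\rm(1)} hold, or $\alpha$ is expansive of exponent $0$ and satisfies {\rm(F)} and {\rm(N)} with $\bar a_n=\psi(n)/n$, for some slowly varying $\psi$. In the latter case,
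\[ w_n\sim\frac{\psi(n)}{n\,t_n^2}. \]
\end{enumerate}
\end{thm}

Theorem \ref{T1} is derived from two more general results, in which $(w_n)$ is only required to be steady. Steadiness is what allows one to recover $w_n$ from its averages over the intervals $[n,(1+\eta)n]$, and so it is the natural form of the strong law in the absence of regular variation. We call $\alpha$ \emph{tame} if
\[ n\,t_n=O\Bigl(\sum_{k=1}^nka_k\Bigr). \]
This is a stochastic compactness condition. It holds for partitions of finite type, for expansive partitions of positive exponent, and whenever $t_n\asymp n^{-\theta}$ with $\theta>0$ (see Lemma \ref{tame}). Here $\asymp$ means that the ratio stays between two positive constants.

\begin{thm}[Renewal law without regular variation]\label{T2}
For any partition $\alpha$, the following are equivalent.
\begin{enumerate}
\item[(a)] The sequence $(w_n)$ is steady and $\liminf_{n\to\infty}m_nw_n>0$.
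\item[(b)] The partition $\alpha$ is tame and satisfies {\rm(C)}.
\end{enumerate}
In this situation $w_n\asymp1/m_n$. For tame $\alpha$, steadiness of $(w_n)$ alone is equivalent to {\rm(C)}. Moreover, {\rm(b)} holds if there are $\beta<1/2$ and $C>0$ such that $m_n\le C(n/j)^\beta m_j$ for all $1\le j\le n$.
\end{thm}

\begin{thm}[Renewal law for exponent zero]\label{T3}
Let $\alpha$ be expansive of exponent $0$ and let $(\bar a_n)$ be steady. Then $w_n\sim\bar a_n/t_n^2$ if and only if {\rm(F)} and {\rm(N)} hold. If $a_n=O(\bar a_n)$, then {\rm(N)} follows from {\rm(F)}.
\end{thm}

\proc{Remark 1.} The proofs use only that $(w_n)$ is the renewal sequence of a probability vector $(a_n)$ with $a_1>0$. For such vectors, Theorem \ref{T3} answers the question in \cite{AB}, and Theorem \ref{T2} covers semistable tails of every exponent in $(0,1)$. The reverse renewal theorem in \cite[Section 1.3]{AB} gives the relation in (F) for one suitably large choice of $J$, when $(w_n)$ is regularly varying. Theorem \ref{T3} identifies the full range of lengths $J$ which is needed.

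The sufficiency in Theorem \ref{T1}\,(1) is the known result described above, and it is recovered here from Theorem \ref{T2}. The new point in (1) is that regular variation is necessary. We reduce this to a functional equation which Kevei \cite{K} solved in proving that a positive limit of $t_nW_n$ forces regular variation. Lemma \ref{rigid} is a version of his argument.

\proc{Remark 2.} Two related questions are not settled here. We do not know whether the weak law, that is, convergence of $m_nW_n/n$, already forces $(m_n)$ to be regularly varying. Also, if $\alpha$ is neither tame nor expansive of exponent $0$, then $(w_n)$ is not regularly varying and (a) fails, but we have no criterion for steadiness alone.
\medbreak

Section \ref{S2} collects renewal identities and derives a necessary condition for steadiness. Theorems \ref{T2}, \ref{T3} and \ref{T1} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5} respectively. Section \ref{S6} contains examples.

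\section{Preliminary discussion of the $\alpha$-sum-level sets}\label{S2}

Sequences are indexed by $\N_0$, with $a_0:=0$. We write $*$ for convolution and $\hat f(z):=\sum f_nz^n$. The letters $c,C$ denote positive constants, which may change from line to line.

If $(b_n)$ is steady, then for each $\eps>0$ there is $\eta>0$ such that $|b_k/b_n-1|\le\eps$ for all large $n$ and $|k-n|\le\eta n$. By iteration, $b_k\asymp b_n$ whenever $k\asymp n$.

\subsection{Renewal identities}
For $x>0$, define
\[
m(x):=\sum_{j\ge1}a_j\min\{j,x\},\qquad h(x):=\frac{x}{m(x)},\qquad K(x):=\sum_{j\le x}ja_j .
\]
Then $m(n)=m_n$ and $m(x)=K(x)+x\sum_{j>x}a_j$. The function $m$ is concave and non-decreasing. The function $h$ is non-decreasing, equals $1$ on $(0,1]$ and tends to infinity. For $\delta\le1$ we have $m(\delta x)\ge\delta m(x)$ and $h(\delta x)\ge\delta h(x)$.

By \cite[Lemma 3.1]{KMS}, $w_n=\sum_{j=1}^na_jw_{n-j}$ for $n\ge1$. Hence $\hat w=1/(1-\hat a)$ and $0<w_n\le1$. Put $v:=w*w$. From $\sum_{n\ge1}m_nz^n=z(1-\hat a(z))/(1-z)^2$ and $\hat w'=\hat a'\hat w^2$, we obtain the classical identities
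\begin{gather}
\sum_{k=0}^{n-1}w_km_{n-k}=n,\label{id1}\\
nw_n=\sum_{j=1}^nja_jv_{n-j}.\label{id2}
\end{gather}
Applying \eqref{id1} at $n$ and at $2n$ gives Erickson's inequality \cite{E73},
\begin{equation}\label{eri}
h(n)\le W_n\le2h(n)\qquad(n\ge1).
\end{equation}
In each term of $v_n$ one of the two indices is at least $n/2$, and so
\begin{equation}\label{vb}
W_{\lfloor n/2\rfloor}\min_{n/2\le k\le n}w_k\ \le\ v_n\ \le\ 2W_n\max_{n/2\le k\le n}w_k .
\end{equation}

We also use Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT}. Applied to $\hat w(z)\sum_{n\ge0}t_{n+1}z^n=1/(1-z)$, they give the following form of the weak law of \cite{KMS}.

\medbreak\noindent\textbf{The weak renewal law.} {\it Let $\theta\in[0,1]$. Then $(m_n)$ is regularly varying with index $1-\theta$ if and only if $(W_n)$ is regularly varying with index $\theta$. In this case
\begin{equation}\label{weak}
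W_n\sim \frac{h(n)}{\Gamma(2-\theta)\Gamma(1+\theta)}.
\end{equation}
For $\theta<1$, this happens if and only if $\alpha$ is expansive of exponent $\theta$, and then $nt_n\sim(1-\theta)m_n$.}

\begin{lem}\label{tame}
The following are equivalent.
\begin{enumerate}
\item The partition $\alpha$ is tame.
\item For some $\gamma\in(0,1]$, we have $K\ge\gamma m$ on $[1,\infty)$. Equivalently, $x^{-\gamma}h(x)$ is non-decreasing on $[1,\infty)$.
\item For some $L>1$, we have $h(Lx)\ge2h(x)$ for all large $x$.
\end{enumerate}
\end{lem}
\begin{proof}
The two forms of (2) agree because $xh'(x)/h(x)=K(x)/m(x)$ for $x\notin\N$. Since $m(x)=K(x)+xt_{n+1}$ on $[n,n+1)$ and $nt_n\le m_n$, (1) and (2) are equivalent. Clearly (2) implies (3). If (3) holds, then for large $x$,
\[
m(x)\le K(Lx)+x\sum_{j>Lx}a_j\le K(Lx)+\frac{m(Lx)}L\le K(Lx)+\frac{m(x)}2 .
\]
Thus $K(Lx)\ge m(Lx)/(2L)$. As $K\ge a_1$ on $[1,\infty)$, this gives (2).
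\end{proof}

\subsection{Damped renewal sequences}
For $q>0$, put
\[
w^q:=\sum_{k\ge0}(1+q)^{-k-1}a^{*k},\qquad v^q:=w^q*w^q,\qquad\rho:=qw^q .
\]
Then $0\le w^q\le w$, the generating function of $w^q$ is $1/(q+1-\hat a)$, and
\begin{equation}\label{damp}
w=w^q+w*\rho,\qquad nw^q_n=\sum_{j=1}^nja_jv^q_{n-j}.
\end{equation}
The sequence $\rho$ is the distribution of a sum $S$ of independent variables with law $a$, where the number of summands is geometric with mean $1/q$. Since $\min\{\cdot,x\}$ is subadditive,
\begin{equation}\label{tail}
\sum_{k>x}\rho_k\le\frac{\mathbb E\min\{S,x\}}{x}\le\frac1{q\,h(x)}.
\end{equation}

The next lemma will give the necessity of both (C) and (N).

\begin{lem}\label{nec}
If $(w_n)$ is steady, then
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1{w_n}\sum_{j\ge1:\ h(j)\le\delta h(n)}a_{n-j}h(j)w_j=0 .
\]
\end{lem}
\begin{proof}
By \eqref{eri} and \eqref{vb}, we have $v_j\asymp h(j)w_j$ for $j\ge1$. Given $\eps\in(0,1)$, choose $\eta\in(0,1)$ such that $w_{n-k}\ge(1-\eps)w_n$ for large $n$ and $0\le k\le\eta n$. Put $q:=1/(\eps\eta h(n))$. By \eqref{tail} we have $\sum_{k>\eta n}\rho_k\le\eps$, and so
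\[ w_n^q=w_n-(w*\rho)_n\le2\eps w_n . \]
Suppose that $h(j)\le\delta h(n)$, which implies $j\le\delta n$. If $\delta\le1/2$ is small enough in terms of $\eps\eta$, then for $0\le i\le j$,
\[ w_i-w_i^q\le qv_i\le Cqh(j)w_i\le w_i/2 . \]
Hence $v_j^q\ge v_j/4$. The second identity in \eqref{damp} now gives
\[ 2\eps w_n\ge w_n^q\ge\frac18\sum_{j\ge1:\ h(j)\le\delta h(n)}a_{n-j}v_j , \]
and the lemma follows.
\end{proof}

\section{Renewal theory for tame partitions}\label{S3}

As in \cite{GL,CD}, we separate the contribution of many digits from that of few digits. The first is smooth. The second is bounded in terms of $(w_n)$ itself by means of \eqref{damp}, so that no local limit theorem or large deviation estimate is needed.

For tame $\alpha$, let $\gamma$ be as in Lemma \ref{tame} and fix an integer $N>2/\gamma$. Given $L\ge1$ and $n\in\N$, take $q:=L/h(n)$. Iterating \eqref{damp} gives
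\[
w=r+s,\qquad r:=w*\rho^{*N},\qquad s:=\frac1q\sum_{i=1}^N\rho^{*i}.
\]
Comparing generating functions shows that $w^{q/2}=q^{-1}\sum_{i\ge1}2^{1-i}\rho^{*i}$. Therefore
\begin{equation}\label{sb}
0\le s\le2^Nw^{q/2}.
\end{equation}

\begin{lem}\label{smooth}
Let $\alpha$ be tame and put $r_{-1}:=0$. There is a constant $C_L$, independent of $n$, such that $|r_k-r_{k-1}|\le C_L/(nm_n)$ for all $k\ge0$.
\end{lem}
\begin{proof}
Put $\phi(\tau):=1-\hat a(\e^{i\tau})$. We first show that
\begin{equation}\label{phi}
|\phi(\tau)|\ge c/h(1/\tau)\qquad(0<\tau\le\pi).
\end{equation}
For $\tau\ge1$, this follows from $\operatorname{Re}\phi(\tau)\ge a_1(1-\cos1)$. For $\tau<1$, put $x:=1/\tau$. Then
\[ \sum_{j\le x}a_j\sin j\tau\ge\frac{\tau K(x)}2\ge\frac{\gamma}{2h(x)}. \]
The Cauchy--Schwarz inequality, together with $\sin^2\le2(1-\cos)$ and $\sum_{j>x}a_j\le1/h(x)$, gives
\[ \Bigl|\sum_{j>x}a_j\sin j\tau\Bigr|\le\bigl(2|\phi(\tau)|/h(x)\bigr)^{1/2}. \]
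So $y:=h(x)|\phi(\tau)|$ satisfies $y+\sqrt{2y}\ge\gamma/2$, which proves \eqref{phi}.

Now apply Fourier inversion to the summable sequence $w^\eps*\rho^{*N}$ and let $\eps\to0$. Since $\operatorname{Re}\phi\ge0$, we obtain
\[
|r_k-r_{k-1}|\le\frac1\pi\int_0^\pi\frac{\tau}{|\phi(\tau)|}\min\Bigl\{1,\frac q{|\phi(\tau)|}\Bigr\}^N\,d\tau .
\]
By \eqref{phi}, we have $\tau/|\phi(\tau)|\le C/m(1/\tau)\le C\max\{1,n\tau\}/m_n$. For $1/n\le\tau\le\pi$, Lemma \ref{tame} gives $q/|\phi(\tau)|\le CL(n\tau)^{-\gamma}$. As $N\gamma>2$, the integral is at most $C_L/(nm_n)$.
\end{proof}

\begin{lem}\label{rough}
Put $E_n:=\max\{1,m_1w_1,\dots,m_nw_n\}$. For $0<\delta<1/2$ and any $q\ge L/(2h(n))$,
\[ m_nw_n^q\le m_na_n+8E_n\Bigl(c_\delta(n)+\frac1{L\delta}\Bigr). \]
\end{lem}
\begin{proof}
For $1\le j\le n$, \eqref{eri} and \eqref{vb} give $v_j^q\le v_j\le8E_nj/m_j^2$. Since $w^q$ has total mass $1/q$, for $\delta n<j\le n$ we also have
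\[ v_j^q\le\frac2q\max_{j/2\le k\le j}w_k\le\frac{4E_n}{qm_j}\le\frac{8E_nh(n)}{L\delta m_n}. \]
Write \eqref{damp} as $w_n^q=\sum_{j=0}^{n-1}(1-j/n)a_{n-j}v_j^q$. The term $j=0$ is at most $a_n$. Use the first bound for $1\le j\le\delta n$. For $j>\delta n$, use the second bound together with $K(n)/n\le1/h(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (b). The term $j=1$ in (C) shows that $m_na_n\to0$. Given $\eps>0$, choose first $\delta$ small and then $L$ large. Since $L/h(n)\ge L/h(k)$ for $k\ge n$, \eqref{sb} and Lemma \ref{rough} give
\[ m_ks_k\le\eps E_k\qquad\text{for all large $n$ and all }k\ge n . \]
Lemma \ref{smooth} gives $r_n\le2C_L/m_n$. Taking $\eps=1/2$, we find that $m_nw_n\le C+E_n/2$ for large $n$. Hence $E:=\sup_nE_n$ is finite. For general $\eps$, it follows that
\begin{equation}\label{equi}
m_n|w_k-w_n|\le2\eps E+C_L\frac{k-n}n\qquad\text{for all large $n$ and all }k\ge n .
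\end{equation}
This yields (a) once we know that $\liminf m_nw_n>0$.

Suppose that $m_nw_n\to0$ along a subsequence. By \eqref{equi} and the Arzel\`a--Ascoli argument, along a further subsequence the functions $x\mapsto m_nw_{\lfloor nx\rfloor}$ converge locally uniformly on $(0,\infty)$. The limit $f$ is continuous and $f(1)=0$. Consider the open set $\Omega:=\{f>0\}$. For $\eta:=4^{-1/\gamma}$ and each $x>0$, \eqref{eri} and Lemma \ref{tame} give
\begin{equation}\label{incr}
W_{\lfloor nx\rfloor}-W_{\lfloor\eta nx\rfloor}\ge\bigl(\tfrac12+o(1)\bigr)h(nx).
\end{equation}
Since $h(nx)\asymp n/m_n$, the integral of $f$ over $[\eta x,x]$ is positive. So $\Omega$ contains arbitrarily small numbers.

Next, let $x,y\in\Omega$ and $k:=\lfloor n(x+y)\rfloor$. There are $c,\zeta\in(0,1)$ such that $v_{k-j}\ge cn/m_n^2$ for $0\le j\le\zeta n$ and all large $n$ in the subsequence. By \eqref{id2},
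\[ kw_k\ge cK(\zeta n)\,n/m_n^2\ge c\gamma\zeta\,n/m_n , \]
and hence $x+y\in\Omega$. Choose an interval in $\Omega\cap(0,1)$ and some $y\in\Omega$ smaller than its length. Adding a suitable multiple of $y$ to a point of this interval shows that $1\in\Omega$, a contradiction. This proves (a), and also that $w_n\asymp1/m_n$.

Conversely, assume (a). Steadiness gives $nw_n\le CW_n$, and so $w_n\asymp1/m_n$ by \eqref{eri}. Consequently $W_{2n}\ge(1+c)W_n$. Iterating this and using \eqref{eri} again, we obtain condition (3) of Lemma \ref{tame}. Thus $\alpha$ is tame. Now $1\le j\le\delta n$ implies $h(j)\le\delta^\gamma h(n)$, and $h(j)w_j\asymp j/m_j^2$. So (C) follows from Lemma \ref{nec}.

If $\alpha$ is tame and $(w_n)$ is steady, then \eqref{incr} with $x=1$ gives $nw_n\ge ch(n)$, so that (a) holds.

Finally, suppose that $m_n\le C(n/j)^\beta m_j$ for $1\le j\le n$, with $\beta<1/2$. Then $\alpha$ is tame by Lemma \ref{tame}\,(3), and
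\[ c_\delta(n)\le C\delta^{1-2\beta}h(n)\sum_{j\ge n/2}a_j\le C\delta^{1-2\beta}\qquad(\delta<1/2). \]
Hence (C) holds.
\end{proof}

\section{Renewal theory for partitions of exponent zero}\label{S4}

In this section $\alpha$ is expansive of exponent $0$ and $(\bar a_n)$ is steady. The sequence $b_n:=\bar a_n/t_n^2$ is then steady as well. By the weak renewal law,
\begin{equation}\label{zero}
W_n\sim h(n)\sim1/t_n\qquad\text{and}\qquad K(n)=o(nt_n).
\end{equation}
Since $(t_n)$ is slowly varying, we can fix integers $P=P_n=o(n)$ with $t_P\sim t_n$.

Admissible lengths tend to infinity, and positive constant multiples of them, suitably rounded, are again admissible. An admissible choice along a subsequence can be completed by $P_n$ to a full admissible sequence. Therefore (F) implies that, for any constant $D$ and any sequence $\eps_n\to0$,
\begin{equation}\label{unif}
\sum_{j=0}^{J-1}a_{k-j}\sim J\bar a_k\quad\text{uniformly for }\ \frac n4\le k\le2n,\ \ J\le\eps_nn,\ \ t_J\le Dt_n .
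\end{equation}

\begin{lem}\label{Bsum}
If {\rm(F)} holds, then $B_n:=\sum_{j=1}^nb_j\sim1/t_n$.
\end{lem}
\begin{proof}
Cut $(n,2n]$ into blocks with lengths between $P$ and $2P$. By \eqref{unif} and steadiness, $t_{n+1}-t_{2n+1}\sim\sum_{n<j\le2n}\bar a_j$. Dividing by $t_n^2$ gives
\[ 1/t_{2n+1}-1/t_{n+1}\sim B_{2n}-B_n . \]
Since $1/t_n\to\infty$, summation proves the claim along the powers of $2$. Monotonicity and slow variation extend it to all $n$.
\end{proof}

Fix $\delta\in(0,1/4)$. For large $n$, put $p:=\max\{j:t_j\ge t_n/\delta\}$ and $I:=(p,P]\cap\N$. Then $p\to\infty$, $t_p\sim t_n/\delta$ and $p=o(P)$. We write $f^I:=f\1_I$, and for non-negative sequences we define the symmetric form
\[ \Phi(f,g):=\sum_{i,j=0}^Pa_{n-i-j}f_ig_j . \]

\begin{lem}\label{flat}
If {\rm(F)} holds, then uniformly in $g\ge0$,
\[ \Phi(b^I,g)=(1-\delta+o(1))\,b_nt_n\sum_{j=0}^Pg_j . \]
\end{lem}
\begin{proof}
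For small $\eta>0$, cut $I$ into blocks $(x,x']$ with $\eta x\le x'-x\le3\eta x$. Their lengths lie between $\eta p$ and $P$, so \eqref{unif} applies to all of them. On each block, $b$ is constant up to a factor which tends to $1$ as $\eta\to0$, uniformly for large $n$. Also, $\bar a_k\sim\bar a_n$ for $n-2P\le k\le n$. Letting $n\to\infty$ and then $\eta\to0$, we obtain, uniformly for $0\le j\le P$,
\[ \sum_{i\in I}a_{n-i-j}b_i\sim\bar a_n(B_P-B_p)\sim(1-\delta)\bar a_n/t_n=(1-\delta)b_nt_n .\qedhere \]
\end{proof}

The lower bound comes from the fact that \eqref{id2} is quadratic in $w$, whereas Lemma \ref{flat} needs only one of the two factors to be regular.

\begin{lem}\label{lower}
If {\rm(F)} holds, then $\liminf w_n/b_n\ge1$ and $\sum_{j=1}^n|w_j-b_j|=o(1/t_n)$.
\end{lem}
\begin{proof}
Suppose that $\kappa\in[0,1]$ and $f:=w-\kappa b^I\ge0$. Then
\[ \Phi(w,w)=\kappa\Phi(b^I,w)+\Phi(f,w)\ge\kappa\Phi(b^I,w+f). \]
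Uniformly in $\kappa$, the sum of $w+f$ over $[0,P]$ is at least $2W_P-\kappa B_P=(2-\kappa+o(1))/t_n$. By \eqref{id2}, we have $w_n\ge(1-2P/n)\Phi(w,w)$. So Lemma \ref{flat} provides $n_0$, depending on $\delta$ but not on $\kappa$, such that for $n\ge n_0$,
\begin{equation}\label{logistic}
w_j\ge\kappa b_j\ \text{ for all }j\in I\quad\Longrightarrow\quad w_n\ge(1-2\delta)\kappa(2-\kappa)\,b_n .
\end{equation}
Choose $\kappa_0>0$ so small that $(1-2\delta)(2-\kappa_0)\ge1$ and $w_j\ge\kappa_0b_j$ for $1\le j<n_0$. By induction, \eqref{logistic} gives $w_n\ge\kappa_0b_n$ for all $n$. Hence $\kappa_1:=\min\{1,\liminf w_n/b_n\}$ is positive.

As $p\to\infty$, we may apply \eqref{logistic} with any $\kappa<\kappa_1$ for large $n$. Letting $\kappa\to\kappa_1$ and $\delta\to0$, we get $\liminf w_n/b_n\ge\kappa_1(2-\kappa_1)$. This forces $\kappa_1=1$. Thus the positive parts of $b_j-w_j$, for $j\le n$, sum to $o(B_n)$. The second assertion follows because $W_n\sim B_n\sim1/t_n$.
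\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, sufficiency]
Assume (F) and (N). It remains to show that $\limsup w_n/b_n\le1$. Put $E_n:=\max\{1,w_1/b_1,\dots,w_n/b_n\}$. By \eqref{vb},
\[ v_j\le CE_nb_j/t_j=CE_n\bar a_j/t_j^3\qquad(1\le j\le n), \]
with $C$ independent of $\delta$. We split the sum $w_n=\sum_{j=0}^{n-1}(1-j/n)a_{n-j}v_j$ into four ranges.

First, let $j\le2p$. The term $j=1$ in (N) shows that $a_n=o(b_n)$. Since $t_{2p}\ge t_n/(2\delta)$ for large $n$, this range contributes at most $(Cd_{2\delta}(n)+o(1))E_nb_n$.

Secondly, let $2p<j\le P$. In each term of $v_j$ at least one index lies in $I$, so the contribution is at most $2\Phi(w^I,w\1_{[0,p]})+\Phi(w^I,w^I)$. We have $w^I\le E_nb^I$ and $W_p\sim\delta/t_n$. Lemmas \ref{flat} and \ref{lower} therefore give
\begin{align*}
\Phi(w^I,w\1_{[0,p]})&\le(\delta+o(1))E_nb_n,\\
\Phi(w^I,w^I)&\le\Phi(b^I,w^I)+E_n\Phi(|w-b|^I,b^I)\le b_n+o(E_nb_n).
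\end{align*}

Thirdly, let $P<j<n/2$. Cover this range by blocks $(iP,(i+1)P]$ with $i\ge1$. On each of them, $b$ varies by a bounded factor, and $\sum a_{n-j}\le CP\bar a_n$ by \eqref{unif}. The contribution is thus at most $CE_n\bar a_nt_n^{-1}(B_n-B_P)=o(E_nb_n)$.

Finally, the range $j\ge n/2$ contributes at most $CE_nb_nK(n)/(nt_n)=o(E_nb_n)$, by \eqref{zero}.

Altogether,
\[ w_n/b_n\le1+\bigl(2\delta+Cd_{2\delta}(n)+o(1)\bigr)E_n . \]
For small $\delta$ the bracket is eventually below $1/2$, so $(E_n)$ is bounded. Letting $n\to\infty$ and then $\delta\to0$ gives $\limsup w_n/b_n\le1$.

For the last assertion of the theorem, suppose that (F) holds and $a_n=O(\bar a_n)$. Then Lemma \ref{Bsum} gives $d_\delta(n)\le Ct_n^2B_p/t_p\sim C\delta^2$, which implies (N).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, necessity]
Assume that $w_n\sim b_n$. Then $(w_n)$ is steady. Since $h(j)\asymp1/t_j$, condition (N) follows from Lemma \ref{nec}.

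To prove (F), put $g_k:=kw_k$ and $\tilde a_k:=ka_k$, and let $u$ be the sequence with $\hat u=1-\hat a$. Then \eqref{id2} can be written as $\tilde a=g*u*u$. Let $e_J:=J^{-1}\1_{[0,J)}$. We claim that for any two admissible sequences $J$ and $J'$,
\begin{equation}\label{claim}
(\tilde a*e_J*e_{J'})_n\sim n\bar a_n .
\end{equation}
The left-hand side equals $(g*\sigma*\sigma')_n$, where $\sigma:=e_J*u$ and $\sigma':=e_{J'}*u$. Explicitly,
\[
\sigma_k=\frac{t_{k+1}}J\quad(k<J),\qquad\sigma_k=-\frac1J\sum_{k-J<i\le k}a_i\quad(k\ge J).
\]
For $x\ge J$, the partial sum $\sum_{k\le x}\sigma_k$ equals $J^{-1}\sum_{i=0}^{J-1}t_{x+1-i}$. With $Q:=P+J+J'$, it follows that
\begin{equation}\label{sig}
\|\sigma\|_1=\frac{2m_J}J=O(t_n),\qquad\sum_{k\le Q}\sigma_k\sim t_n,\qquad\sum_{Q<k\le n}|\sigma_k|=o(t_n).
\end{equation}
For $n/4\le k\le n$, summing \eqref{id2} over $(k-J,k+J]$ gives
\[
CJnw_n\ge\sum_{k-J<i\le k}ia_i\sum_{j=0}^Jv_j\ge cnJ|\sigma_k|\,W_{\lfloor J/2\rfloor}^2 .
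\]
Hence $|\sigma_k|=O(w_nt_n^2)$ in this range. The same estimates hold for $\sigma'$.

Write $\sigma*\sigma'=\chi+\xi$, where $\chi:=(\sigma\1_{[0,Q]})*(\sigma'\1_{[0,Q]})$. The sequence $\chi$ is supported in $[0,2Q]$, and $2Q=o(n)$. Since $g$ is steady, \eqref{sig} gives $(g*\chi)_n\sim g_nt_n^2\sim n\bar a_n$.

Also by \eqref{sig}, we have $\sum_{k\le n}|\xi_k|=o(t_n^2)$. So the terms $\xi_kg_{n-k}$ with $k\le n/2$ contribute $o(g_nt_n^2)$. For $n/2<k\le n$, we have $|\xi_k|=|(\sigma*\sigma')_k|=O(w_nt_n^3)$. Moreover, $\sum_{i\le n}g_i=o(nW_n)$, because $(W_n)$ is slowly varying. So these terms contribute $o(g_nt_n^2)$ as well. This proves \eqref{claim}. The same proof allows the left-hand side to be evaluated at $n+o(n)$ instead of $n$.

Now fix $\eta\in(0,1/4)$ and take $J':=\lceil\eta J\rceil$. For all $j$,
\[
(J-J')(e_{J-J'}*e_{J'})_j\le\1_{[0,J)}(j)\le(J+J')(e_{J+J'}*e_{J'})_{j+J'} .
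\]
Since $\tilde a\ge0$, \eqref{claim} shows that $\sum_{j=0}^{J-1}(n-j)a_{n-j}$ lies between $(1-\eta+o(1))Jn\bar a_n$ and $(1+\eta+o(1))Jn\bar a_n$. Letting $\eta\to0$ gives (F).
\end{proof}

\section{The strong renewal law for arbitrary partitions}\label{S5}

The following lemma and the comparison idea in its proof are due to Kevei \cite[Steps 5--7]{K}. We include a proof for the concave functions which occur here.

\begin{lem}\label{rigid}
Let $\gamma\in(0,1]$ and $\kappa>0$. Let $\mathcal S$ be the set of concave non-decreasing functions $M:(0,\infty)\to(0,\infty)$ such that $M(1)=1$, the function $x^{\gamma-1}M(x)$ is non-increasing, and
\begin{equation}\label{fe}
\kappa\int_0^x\frac{M(x-y)}{M(y)}\,dy=x\qquad(x>0).
\end{equation}
If $M\in\mathcal S$, then $M(x)=x^\beta$, where $\beta\in[0,1)$ is the unique solution of $\kappa\,\Gamma(1+\beta)\Gamma(1-\beta)=1$.
\end{lem}
\begin{proof}
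The set $\mathcal S$ is invariant under the rescalings $M\mapsto M(y\,\cdot)/M(y)$. It is compact for locally uniform convergence, by dominated convergence, since $1/M(y)\le y^{\gamma-1}$ for $y\le1$. A power $x^\beta$ solves \eqref{fe} exactly when $\kappa\,\Gamma(1+\beta)\Gamma(1-\beta)=1$, and this product is strictly increasing in $\beta\in[0,1)$.

For $M\in\mathcal S$ and $c>1$, put $M_c:=M(c\,\cdot)$ and $R:=M_c/M$. Let $\mu$ and $\mu_c$ be the measures on $[0,\infty)$ with distribution functions $M$ and $M_c$. Both $M$ and $M_c$ satisfy \eqref{fe}. Differentiating gives $\mu*(\kappa/M)=1=\mu_c*(\kappa/M_c)$. These identities hold everywhere on $(0,\infty)$, because the convolutions are continuous there. With $\nu:=\mu*\mu_c$, it follows that $\nu*(\kappa/M)=M_c$ and $\nu*(\kappa/M_c)=M$. In other words,
\[
R(x)=\int_{[0,x)}R(x-y)\,\frac{\kappa\,d\nu(y)}{M(x)M_c(x-y)},
\]
where the weights have total mass $1$. Unless $M$ is constant, concavity shows that the support of $\nu$ contains an interval $[0,y_0]$ with $y_0>0$. As $R$ is continuous, we obtain in either case:
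\begin{equation}\label{max}
\text{if $R$ has a global maximum or minimum at $x$, it is constant on }(0,x].
\end{equation}

Let $M$ maximise $M(c)$ over $\mathcal S$, and denote the maximum by $R^*$. By invariance, $R\le R^*=R(1)$. So \eqref{max} gives $M(cx)=R^*M(x)$ for $x\le1$. A limit point $M^*\in\mathcal S$ of $M(y\,\cdot)/M(y)$, as $y\to0$, satisfies this relation for all $x>0$.

For any $c'>1$, the ratio $M^*(c'x)/M^*(x)$ is then invariant under $x\mapsto cx$. It attains its maximum at arbitrarily large $x$, and so it is constant by \eqref{max}. Therefore $M^*$ is a power, which must be $x^\beta$, and $R^*=c^\beta$.

The same argument applies to the minimum. Hence $M(c)=c^\beta$ for all $M\in\mathcal S$ and all $c>1$. The lemma follows by invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (1)]
Suppose that $m_nw_n\to\kappa\in(0,\infty)$. Since $(m_n)$ is steady, Theorem \ref{T2} shows that $\alpha$ is tame and satisfies (C).

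The concave functions $M_n(x):=m(nx)/m_n$ lie between $\min\{1,x\}$ and $\max\{1,x\}$. Hence they are relatively compact for locally uniform convergence. Let $M$ be their limit along a subsequence. By Lemma \ref{tame}, $x^{\gamma-1}M(x)$ is non-increasing. For $l:=\lfloor nx\rfloor$, identity \eqref{id1} reads
\[ \frac1n\sum_{j=0}^{l-1}m_nw_j\,M_n\Bigl(\frac{l-j}n\Bigr)=\frac ln . \]
The term $j=0$ tends to zero. Moreover, $m_nw_{\lfloor ny\rfloor}\to\kappa/M(y)$ for $y>0$, and $m_nw_j\le C\max\{1,(j/n)^{\gamma-1}\}$ for $j\ge1$. Dominated convergence gives \eqref{fe}. By Lemma \ref{rigid}, every limit is the same power $x^\beta$. So $(m_n)$ is regularly varying with index $\beta=1-\theta\in[0,1)$, and $\kappa=k_\theta$.

Conversely, let $(m_n)$ be regularly varying with index $1-\theta<1$, and assume (C). Then $\alpha$ is tame by Lemma \ref{tame}, and $(w_n)$ is steady by Theorem \ref{T2}. By the weak renewal law, for fixed $\eta>0$,
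\[ \frac{W_{\lfloor(1+\eta)n\rfloor}-W_n}{\eta n}\sim\frac{(1+\eta)^\theta-1}{\eta}\cdot\frac{W_n}n . \]
Letting $\eta\to0$ and using steadiness, we get $w_n\sim\theta W_n/n$. By \eqref{weak}, this is \eqref{SRL}.

If $\theta>1/2$, then Potter's bounds \cite[Theorem 1.5.6]{BGT} give the hypothesis of the last assertion in Theorem \ref{T2}. So (C) holds automatically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (2)]
Both alternatives imply regular variation of $(w_n)$, by part (1) and Theorem \ref{T3}. Conversely, let $(w_n)$ be regularly varying. It is bounded and not summable, so its index is $\theta-1$ for some $\theta\in[0,1]$. By Karamata's theorem, $(W_n)$ is regularly varying with index $\theta$, and $nw_n/W_n\to\theta$.

If $\theta>0$, then \eqref{weak} gives $m_nw_n\to k_\theta$, and part (1) applies. If $\theta=0$, then $\alpha$ is expansive of exponent $0$ by the weak renewal law. Theorem \ref{T3} then applies with $\bar a_n:=w_nt_n^2$, which is regularly varying with index $-1$.
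\end{proof}

\section{Some examples}\label{S6}

\subsection{Eventually decreasing partitions}
Let $\alpha$ be tame, and suppose that $a_n=O(m_n/n^2)$. This bound is the analogue of Doney's condition \cite{D}, and it holds whenever $(a_n)$ is eventually decreasing. By Lemma \ref{tame},
\[ c_\delta(n)\le\frac C{h(n)^2}\sum_{1\le j\le\delta n}\frac{h(j)^2}j\le C\delta^{2\gamma}, \]
so (C) holds. In particular, an eventually decreasing partition satisfies the strong renewal law if and only if $(m_n)$ is regularly varying with index less than $1$.

\subsection{Oscillating tails}
Let $\theta\in(0,1)$ and $t_n:=n^{-\theta}(1+\eps\sin\log n)$, with $\eps>0$ small. This partition is tame and $a_n=O(m_n/n^2)$. By Theorem \ref{T2}, $(w_n)$ is steady and $w_n\asymp n^{\theta-1}$, also for $\theta\le1/2$. However, $(t_n)$ is not regularly varying, so by Theorem \ref{T1} the sequence $(m_nw_n)$ does not converge.

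\subsection{Exponent zero}
If $\alpha$ is expansive of exponent $0$ and $(a_n)$ is steady, then Theorem \ref{T3} with $\bar a=a$ gives $w_n\sim a_n/t_n^2$. This extends Nagaev's theorem.

To see the role of (F), let $0<\beta\le1$ and
\[ a_n:=\frac{c\,(2+\sin n^\beta)}{n\log^2(n+1)}, \]
where $c$ is the normalising constant. Here $t_n\sim2c/\log n$. So $J$ is admissible exactly when $J=o(n)$ and $\liminf\log J/\log n>0$.

For $\beta=1$, condition (F) holds with $\bar a_n=2c/(n\log^2(n+1))$. Hence $w_n\sim1/(2cn)$, although $(a_n)$ is not regularly varying.

For $\beta<1$, the length $J=\lfloor n^{(1-\beta)/2}\rfloor$ is admissible, and the average in (F) is asymptotic to $a_n$, which is not steady. Hence $(w_n)$ is not steady. In contrast to the case of positive exponent, even two-sided bounds on $a_n$ of the correct order do not give the strong law.

Finally, (N) does not follow from (F) in general. Let $a_n:=c/n$ if $n$ is a power of $2$, and $a_n:=c/(n\log^2(n+1))$ otherwise. Then (F) holds with $\bar a_n=c/(n\log^2(n+1))$. But $\bar a_n/t_n^2\asymp1/n$, so the term $j=1$ violates (N), and $(w_n)$ is not steady.

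\end{document}
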